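\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pW}{\mathsf W}
\newcommand{\pM}{\mathsf M}
\newcommand{\pK}{\mathsf K}

\begin{document}
\title{Prescribed perfect pairs in 5- and 6-regular graphs of given genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
{\bf Abstract.} For $d\ge5$, infinitely many $d$-regular graphs of genus $g$ can exist only if $d=5$, or if $d=6$ and $g\ge1$. We show that in each of these cases there are infinitely many such graphs which are $d$-connected and cyclically $(3d-6)$-edge-connected, and in which \emph{every} set of pairs of colours is the set of perfect pairs of some $d$-edge-colouring. Both connectivities are best possible. This strengthens a theorem of Van Cleemput and Zamfirescu, solves their problem on cyclic edge-connectivity, and answers the toroidal analogue of a question of Kotzig. For $d=5$ we also prescribe the number of cycles formed by each pair of colours, on every surface and for every sufficiently large even order.
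\end{minipage}
\end{center}

\section{Introduction}

Kotzig~\cite{Ko64} conjectured that every complete graph of even order has a 1-factorisation in which any two 1-factors form a hamiltonian cycle. The conjecture is open; an asymptotic version was recently proved by Cheng and Sgueglia~\cite{CS26}. For small degrees, such 1-factorisations have been studied in line graphs and planar graphs by Mazzuoccolo~\cite{Ma08}, and in circulants of degree 3 and 4 by Herke and Maenhaut~\cite{HM13}. Here we consider graphs on a fixed surface.

Graphs are simple. A \emph{colouring} of a $d$-regular graph is a proper edge-colouring with $d$ colours. We write $\kappa_{ij}$ for the number of cycles formed by the colours $i$ and $j$, and call the pair $ij$ \emph{perfect} if $\kappa_{ij}=1$. A colouring is \emph{perfect} if all pairs are, and a graph with a perfect colouring is \emph{perfectly hamiltonian}. A 5-regular graph is called \emph{quintic}. The set of edges leaving a vertex set $X$ is denoted by $\partial X$. We call a graph $G$ \emph{$k$-robust} if $|\partial X|\ge k$ whenever $3\le|X|\le|V(G)|-3$. Such a graph is cyclically $k$-edge-connected.

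In 1964 Kotzig asked whether a planar quintic graph can be perfectly hamiltonian. Van Cleemput and Zamfirescu~\cite{VZ} showed that it can. Their main theorem gives, for each $g\ge0$, infinitely many 5-connected quintic graphs of genus $g$ having a colouring with exactly $k$ perfect pairs for each $k\in\{0,\dots,10\}$. These graphs are assembled along 5-edge-cuts, which led them to the following question \cite[Section~2.3]{VZ}.

\bigskip
\noindent\textbf{Problem (Van Cleemput and Zamfirescu), 2020.} \emph{Can one operation turn a single planar quintic perfectly hamiltonian graph into infinitely many such graphs of high cyclic edge-connectivity?}
\bigskip

We answer this affirmatively. We also prescribe \emph{which} pairs are perfect, and we treat the largest possible degree in every genus. Call a $d$-regular graph \emph{universal} if for every set $\mathcal S$ of pairs of colours it has a colouring whose perfect pairs are exactly the members of $\mathcal S$.

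\begin{theorem}\label{main}
Let $d\ge5$ and $g\ge0$. There exist infinitely many universal, $d$-connected, cyclically $(3d-6)$-edge-connected, $d$-regular graphs of genus $g$ if and only if $d=5$, or $d=6$ and $g\ge1$.
\end{theorem}

The condition is necessary, since by Euler's formula a $d$-regular graph of order $n$ and genus $g$ satisfies $(d-6)n\le12(g-1)$. The same formula shows that for large $n$ there is a triangle, and only $3d-6$ edges leave it. Thus neither connectivity can be increased. We know of no earlier infinite family of 6-regular perfectly hamiltonian graphs of bounded genus.

Section~2 treats $d=5$ and Section~3 treats $d=6$. From~\cite{VZ} we use one graph on 20 vertices with two of its colourings, reproduced in the Appendix, and the theorem that planar quintic perfectly hamiltonian graphs exist for every even order at least 20 \cite[Theorem~2]{VZ}. All other finite verifications can be done by hand from the data given here.

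\section{A solution to the problem of Van Cleemput and Zamfirescu}

Let $H$ be the plane quintic graph of \cite[Lemma~1]{VZ}, labelled as in the Appendix. Its faces are triangles, except for the quadrangles
\[
(0,1,8,2),\quad(7,8,16,15),\quad(4,5,13,12),\quad(11,12,18,17).
\]
It has a perfect colouring $c_1$, and a colouring $c_3$ in which one pair forms two cycles and the other nine pairs are perfect. The permutation
\[
\tau=(0\ 5)(1\ 4)(2\ 13)(3\ 6)(7\ 11)(8\ 12)(9\ 19)(10\ 14)(15\ 17)(16\ 18)
\]
is an automorphism of $H$, so $c_2:=c_1\circ\tau$ is also perfect.

\begin{lemma}\label{H}
The graph $H$ is $9$-robust, and each of its edges lies in at most two triangles.
\end{lemma}

\begin{proof}
Every edge-cut meets each of the ten bichromatic cycles of $c_1$ at least twice, and every edge lies on four of them. So $H$ is 5-edge-connected. Three triangles on one edge would include a separating triangle. One of its sides would receive at most four of the nine edges leaving it, which is impossible.

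Suppose that $3\le|X|\le17$ and $k:=|\partial X|\le8$, with $n:=|X|$ minimum. Then $n\le10$. By 5-edge-connectivity, $H[X]$ and $H-X$ are connected. Hence $H-X$ lies in one face $\Phi$ of $H[X]$, and the other faces of $H[X]$ are faces of $H$. Let $q$ of these be quadrangles, and let $b$ be the number of vertices on $\Phi$. As $H[X]$ has $(5n-k)/2\ge n$ edges, the boundary of $\Phi$ contains a cycle. Thus $b\ge3$, and this boundary has at least $b$ edges. Euler's formula gives $(5n-k)/2\le3n-3-b-q$, that is,
\begin{equation}\label{euler}
n\ge6+2b+2q-k.
\end{equation}

Let $I$ be the set of vertices of $X$ not on $\Phi$. By \eqref{euler}, $|I|\ge b-2\ge1$. All neighbours of $I$ lie in $X$, so $n\ge6$. If $|I|\le2$, then $|I|=2$ and $n=6$, and the two vertices of $I$ span an edge lying in four triangles. So $|I|\ge3$, and $|\partial I|\ge9$ by minimality. Summing degrees on $\Phi$ gives $5b\ge2b+9+k$. Hence $b\ge6$, or $b=5$ and $k\le6$. In both cases \eqref{euler} forces $n=10$ and $q=0$.

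The same now holds for the complement of $X$. So the dual cycle formed by $\partial X$, which has length at most 8, visits all four quadrangles. No two of them share an edge. Hence the dual cycle alternates between quadrangles and triangles, and consecutive quadrangles on it share a vertex. But the first two quadrangles listed above are disjoint from the last two, a contradiction.
\end{proof}

\subsection{Bricks}

Blocks obtained by deleting two vertices appear in \cite[Theorem~3]{VZ}, where they are placed in series. We shall let such blocks overlap. A \emph{brick} is a copy of $H-\{0,8\}$ which keeps its ten dangling edges, its \emph{terminals}. Since 0 and 8 lie on a common face, a brick can be drawn in a rectangle so that, from top to bottom, its left terminals are at $1,5,4,3,2$ and its right terminals are at $1,7,16,9,2$. The disjoint paths
\[
(1),\quad(5,6,7),\quad(4,12,18,16),\quad(3,10,9),\quad(2)
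\]
join the $i$-th left terminal to the $i$-th right terminal, and consecutive paths are joined by an edge. We call them \emph{tracks}.

Colour a brick by $c_1$ or $c_2$, with the colours renamed in any way. The vertices 0 and 8 cut each bichromatic hamiltonian cycle into two paths from 0 to 8. Therefore:
\begin{equation}\label{cross}
\text{\emph{each bichromatic component of the brick is a path from left to right.}}
\end{equation}

\begin{lemma}\label{brick}
\begin{enumerate}[(i)]
\item Let the left terminals of four bricks in series receive five distinct colours. This extends to a colouring satisfying \eqref{cross} in each brick, in which the right terminals have distinct colours and the top one has any prescribed colour.
\item Let $Y,Z$ be non-empty sets partitioning the vertices of a brick. At least three edges join $Y$ to $Z$, and at least five if $|Y|,|Z|\ge2$. In particular, their number is at least the smaller of the numbers of terminals at $Y$ and at $Z$.
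\end{enumerate}
\end{lemma}

\begin{proof}
(i) If the left terminals have the colours $(w_1,\dots,w_5)$, then the right terminals have the colours $(w_4,w_5,w_3,w_1,w_2)$ under $c_1$ and $(w_2,w_4,w_5,w_1,w_3)$ under $c_2$. So with one, two and three bricks we can bring to the top any colour in a position from $\{2,4\}$, $\{1,4,5\}$ and $\{1,2,3,4\}$, respectively. With four bricks every position is possible.

(ii) Inside the brick, the non-adjacent vertices 1 and 2 have degree 3 and all others have degree at least 4. This settles the case $\min(|Y|,|Z|)\le2$. Otherwise, add each of 0 and 8 to the side containing most of its neighbours. The cut grows by at most four edges, and Lemma~\ref{H} applies.
\end{proof}

\subsection{Walls}

Draw $m=h+4$ horizontal \emph{wires}, numbered from the top. Going from left to right, for $i=1,\dots,h$, insert four bricks in series on the wires $i,\dots,i+4$. These bricks form \emph{level $i$}. In level $h$ we allow any number $t\ge0$ of additional bricks. Now attach on the right the mirror image of everything built so far; a mirrored brick keeps its level. The result is a \emph{wall}. It has $36(4h+t)$ vertices and $m$ terminals on each side.

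\begin{lemma}\label{wall}
Assign colours to the $m$ wires so that the first five are distinct. Then the wall has a colouring giving both terminals of each wire its assigned colour, in which each bichromatic component is a path joining the two terminals of one wire.
\end{lemma}

\begin{proof}
Suppose that the wires $i,\dots,i+4$ enter level $i<h$ with distinct colours. By Lemma~\ref{brick}(i) we can make wire $i$ leave this level with the colour of wire $i+5$. Then the wires $i+1,\dots,i+5$ enter the next level with distinct colours. Colour the bricks of level $h$ by $c_1$. By \eqref{cross}, each bichromatic component of the left half is a path from left to right. Give the right half the mirrored colouring, so that each such path is continued by its own mirror image.
\end{proof}

Applied to the sphere, the next theorem solves the Problem.

\begin{theorem}\label{operation}
Let $G$ be a $5$-edge-colourable quintic graph which embeds in a closed surface $\Sigma$. For every sufficiently large $n\equiv|V(G)|\pmod{36}$ there is a $5$-connected, $9$-robust quintic graph $G^*$ of order $n$ in $\Sigma$ such that each colouring of $G$ yields a colouring of $G^*$ with the same numbers $\kappa_{ij}$. If $G$ is planar, we may in addition require $G^*$ to contain any fixed graph $J$ embeddable in $\Sigma$ as a minor.
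\end{theorem}

\begin{proof}
Near some vertex, draw its five edges as parallel horizontal lines, and cross them by three vertical segments. Join the tops of the two outer segments by an arc passing above the middle one. Choose a simple arc $\gamma$ which starts by running down the middle segment, then crosses every edge of $G$, and ends with the two outer segments and the arc joining them. It avoids the vertices, its finitely many crossings are transversal, and it makes no further crossing between the segments. This is possible because removing disjoint arcs and discs does not disconnect $\Sigma$. For the same reason, $\gamma$ can be made to contain any finite family of disjoint arcs away from these segments.

Let $m$ be the number of crossings. As $G$ has at least 15 edges, $m\ge25$. A thin neighbourhood of $\gamma$ is a rectangle traversed by $m$ wires. Replace it by a wall to obtain $G^*$. Varying $t$ gives the stated orders. The first five wires have distinct colours in every colouring of $G$. So by Lemma~\ref{wall} the colouring extends, and the bichromatic cycles of $G^*$ correspond to those of $G$. In particular, $G^*$ has no loops or parallel edges.

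List the bricks from left to right as $Q_1,\dots,Q_N$. We have the following three kinds of edges between them.
\begin{itemize}
\item Consecutive bricks are joined by five \emph{chain edges}, or by four if the level changes.
\item For $i<h$, wire $i$ gives a \emph{rung} between the last brick of level $i$ in the left half and its mirror image.
\item The edges of $G$ between the three segments give five \emph{return edges} at each of $Q_1$ and $Q_N$. They lead to bricks of level at least $h-9\ge6$, and one of them leads to level $h$.
\end{itemize}
The terminals of the wall on the wires $6,\dots,m$ all belong to different bricks. Hence each vertex of $G$ has its five neighbours in five different bricks. No edge joins two terminals of one brick.

\smallskip
\noindent\textbf{Claim.} \emph{If $X$ splits no brick but separates two bricks, then $|\partial X|\ge9$.}

\smallskip
\noindent\emph{Proof of the Claim.} If the chain $Q_1,\dots,Q_N$ is cut in three or more places, then $|\partial X|\ge12$.

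Suppose it is cut in two places. We are done unless both are changes of level. If they are mirror images, the return edge to level $h$ is a ninth edge of $\partial X$. Otherwise let the higher of the two changes be between the levels $i$ and $i+1$. Then the rung on wire $i$ is a ninth edge.

Finally, suppose it is cut in one place. By symmetry, $X$ contains $Q_1$ and no brick of the right half. If $X$ contains the left half of level 5, then five rungs lie in $\partial X$. Otherwise the five return edges at $Q_1$ do. With four chain edges this proves the Claim.

\smallskip
Now let $|\partial X|\le8$. Move each brick wholly to the side holding most of its terminals, breaking ties arbitrarily. By Lemma~\ref{brick}(ii) the cut does not grow, so by the Claim all bricks move to the same side. After complementing, we may assume that $X$ holds at most five terminals of each brick, and so misses at least three of its vertices. We show that $|X|\le2$.

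By Lemma~\ref{brick}(ii), each brick meeting $X$ contains at least three edges of $\partial X$, and at least five if it meets $X$ in two or more vertices. So at most two bricks meet $X$. Consequently, each vertex of $G$ in $X$ contributes at least three further edges.

If two bricks meet $X$, then $X$ contains no vertex of $G$, and $X=Y\cup\{z\}$ with $Y$ in one brick and $z$ in the other. At most two edges join $z$ to $Y$. If $|Y|\ge2$, Lemma~\ref{H} gives $|\partial Y|\ge8$, so $|\partial X|\ge9$. Thus $|X|=2$.

Otherwise, let $Y$ be the part of $X$ in the wall. Then $|\partial Y|$ is at least $0,5,8,9$ for $|Y|=0,1,2$ and $|Y|\ge3$, respectively. Each vertex of $G$ added to $Y$ enlarges the cut by at least three, so again $|X|\le2$. Hence $G^*$ is 9-robust.

Next suppose that a set $S$ of at most four vertices separates non-empty sets $U$ and $U'$ covering $G^*-S$. Choose $X$ with $U\subseteq X\subseteq U\cup S$ and $|\partial X|$ minimum. Each vertex of $S$ is on at most two edges of $\partial X$, so $|\partial X|\le8$. Hence, say, $|U|\le2$. Then $U$ consists of two adjacent vertices $x,y$ with four common neighbours. One of them, say $x$, lies in a brick. Then $y$ has at least four neighbours in that brick, or belongs to it; only the latter is possible. As the vertices 1 and 2 of $H$ are non-adjacent, $x$ and $y$ have at least three common neighbours within the brick. This contradicts Lemma~\ref{H}, so $G^*$ is 5-connected.

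For the last statement, draw $J$ in $\Sigma$; we may assume it has no isolated vertices. Around each vertex of $J$ take an arc $\sigma_x$ running almost once around it and crossing each incident edge. Shorten the edges of $J$ slightly at both ends, so that they become disjoint arcs which still cross the arcs $\sigma_x$. Since $G$ is planar, we can draw it so that one of its edges contains all the shortened edges. Choose $\gamma$ to contain all arcs $\sigma_x$. Contracting the tracks along each wire shows that $G^*$ has as a minor the graph formed by $G$ and $\gamma$, with the crossings as new vertices. Contracting each $\sigma_x$ in this graph exhibits $J$ as a minor.
\end{proof}

\subsection{Marriage}

The \emph{marriage} of Kotzig and Labelle~\cite{KL79}, see also \cite[Lemma~2]{VZ}, deletes one vertex from each of two coloured graphs and joins the dangling edges of equal colour. For each pair of colours, one cycle of the first graph merges with one cycle of the second. So the numbers $\kappa_{ij}-1$ add.

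\begin{theorem}\label{quintic}
Let $J$ be a graph embeddable in a closed surface $\Sigma$, and let $r\ge2$. For every sufficiently large even $n$ there is a $5$-connected, $9$-robust quintic graph of order $n$ in $\Sigma$, with $J$ as a minor, which has a colouring with $\kappa_{ij}=\mu_{ij}$ for every choice of the ten numbers $\mu_{ij}\in\{1,\dots,r\}$.
\end{theorem}

\begin{proof}
Take a perfectly coloured plane quintic graph $G_0$ of even order at least $10r$. Allot $r-1$ vertices to each pair $ij$, using no vertex twice. At each vertex $x$ allotted to $ij$, marry a copy of $H$ as follows.

The two colours of the non-perfect pair of $c_3$ are consecutive around vertex 2 of $H$, and non-consecutive around vertex 0. Use vertex 2 if $i$ and $j$ are consecutive around $x$, and vertex 0 otherwise. One of the five rotations then gives a planar marriage which matches the non-perfect pair of $c_3$ with $ij$.

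Each copy of $H$ can now be coloured, independently of the others, by $c_1$ or by $c_3$ with suitably renamed colours. The first choice changes no $\kappa$. The second adds one to $\kappa_{ij}$ and changes nothing else. So the resulting planar graph $G$ realises all choices of the $\mu_{ij}$. By \cite[Theorem~2]{VZ}, its order $|V(G_0)|+180(r-1)$ can be given any even residue modulo 36. Apply Theorem~\ref{operation}.
\end{proof}

Taking $r=2$, the orientable surface of genus $g$, and a graph $J$ of genus $g$ proves Theorem~\ref{main} for $d=5$.

\section{Six-regular graphs}

A 6-regular graph on the torus is a quotient of the triangular lattice, so there is no room to insert bricks. Instead we start from a periodic colouring and recolour bounded regions.

\subsection{A periodic colouring}

Let $\zeta=e^{\pi i/3}$. The triangular lattice has the vertices $(a,b):=a+b\zeta$ with $a,b\in\Z$, and \emph{row $b$} consists of those with second coordinate $b$. In the \emph{standard colouring}, with colours in $\Z_6$, the edges from $(a,b)$ to
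\[
(a+1,b),\qquad(a,b+1),\qquad(a-1,b+1)
\]
have the colours $3a$, $1+3a+3b$ and $2+3b$, respectively. Multiplication by $\zeta$ adds 1 to all colours. Translation by $(a,b)$ exchanges $0$ and $3$ if $a$ is odd, $1$ and $4$ if $a+b$ is odd, and $2$ and $5$ if $b$ is odd. The group $\Gamma$ generated by these maps is transitive on the three \emph{straight} pairs $03,14,25$, and on the twelve remaining, \emph{mixed}, pairs.

We call $03,02,23,05,35$ the \emph{horizontal} pairs. The other ten arise from them by rotating through $120^\circ$ and $240^\circ$. The components of a horizontal pair are infinite paths, called \emph{strands}. For $03$, strand $b$ is row $b$. For $02$ and $23$ (with $b$ even) and for $05$ and $35$ (with $b$ odd), strand $b$ winds through the rows $b$ and $b+1$. For example, strand 0 of $02$ runs $(0,0),(1,0),(0,1),(1,1),(2,0),\dots$

Put $\lambda=(2s,-2)$, and let $T_s$ be the quotient of the lattice by $\lambda\Z[\zeta]$. This ideal has the basis $\lambda$, $(2(s^2-s+1),0)$. So for large $s$, $T_s$ is a 6-regular triangulation of the torus of order $4(s^2-s+1)$, and it inherits the standard colouring and the action of $\Gamma$. Since $(a+2s,b)$ is identified with $(a,b+2)$, each mixed pair is perfect in $T_s$, and each straight pair forms two cycles.

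All our changes will take place in a bounded region, and $s$ will be large in terms of it. By the description of the ideal, a cycle of a horizontal pair passes this region from left to right along strand $b$, next along strand $b+2$, and so on. After the highest such strand it returns to the lowest one of the same parity.

Consider a local change and a horizontal pair. Let the \emph{ports} $\ell_b$ and $r_b$ be the points where strand $b$ first enters and last leaves the changed part. After the change, the ports are \emph{linked} in pairs by bichromatic paths. Suppose that no cycle arises between the ports, and that $\ell_b$ is still linked to $r_b$ for $b$ outside a \emph{range} $[b_0,b_1]$. Within the range, add the connections $r_b\sim\ell_{b+2}$ supplied by the torus. This leaves one left and one right port free for a mixed pair, and two of each for $03$.

The change is \emph{neutral} if links and connections form no cycle and join each free left port to a free right port. For $03$, it is \emph{turning} if they form no cycle and join the two free left ports to each other. For the other pairs these notions are defined by rotation. The definitions give:
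\begin{quote}
$(*)$ \ Let several changes affect disjoint stretches of the cycles of a pair, in the same order on both cycles if the pair is straight. A mixed pair stays perfect if all changes are neutral. A straight pair becomes perfect if one change is turning and all others are neutral.
\end{quote}

\subsection{Three patches}

Let $O=(0,0)$. Let $A_k,\dots,F_k$, for $k\in\Z_6$, be $\zeta^k$ times $(1,0)$, $(1,1)$, $(2,0)$, $(2,1)$, $(1,2)$, $(3,0)$, respectively. These 37 vertices form a hexagon whose rows $3,\dots,-3$ are
\[
\begin{gathered}
F_2\ E_1\ D_1\ F_1\\
D_2\ C_2\ B_1\ C_1\ E_0\\
E_2\ B_2\ A_2\ A_1\ B_0\ D_0\\
F_3\ C_3\ A_3\ O\ A_0\ C_0\ F_0\\
D_3\ B_3\ A_4\ A_5\ B_5\ E_5\\
E_3\ C_4\ B_4\ C_5\ D_5\\
F_4\ D_4\ E_4\ F_5
\end{gathered}
\]
We recolour its 90 edges in three ways, which we call \emph{patches}.

Patch $\pW$ gives $OA_k$ the colour $k+2$ and $A_kA_{k+1}$ the colour $k+1$, and changes nothing else. Patches $\pM$ and $\pK$ are defined by Table~\ref{patches}. In $\pM$, adding 1 to all indices adds 1 to the colour. In $\pK$, adding 2 to all indices adds 2 to the colour. Each line of the table is one orbit of six edges, so every edge receives exactly one colour. Each listed colour class is a matching covering the same vertices as the standard class of that colour in the hexagon. Hence the colouring of the lattice remains proper.

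\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
standard, colour 0&$\pM$, colour 0&$\pK$, colour 0&$\pK$, colour 3\\
\midrule
$OA_0$&$OA_4$&$OA_2$&$OA_1$\\
$A_4A_5$&$A_2A_3$&$A_3A_4$&$A_2A_3$\\
$A_2B_2$&$A_1B_1$&$A_0B_0,\ A_1B_1$&\\
$A_1B_0$&$A_0B_5$&&$A_4B_3,\ A_5B_4$\\
$A_3C_3$&$A_5C_5$&$A_5C_5$&$A_0C_0$\\
$C_4B_4$&$C_4B_4$&$C_2B_2$&$C_5B_5$\\
$C_2B_1$&$C_3B_2$&$C_4B_3$&$C_3B_2$\\
$B_3D_3$&$B_3D_3$&&$B_0D_0,\ B_1D_1$\\
$B_5E_5$&$B_0E_0$&$B_4E_4,\ B_5E_5$&\\
$C_5D_5$&$C_1D_1$&$C_3D_3$&$C_2D_2$\\
$C_1E_0$&$C_2E_1$&$C_1E_0$&$C_4E_3$\\
$C_0F_0$&$C_0F_0$&$C_0F_0$&$C_1F_1$\\
$D_1E_1$&$D_5E_5$&$D_1E_1$&$D_4E_4$\\
$D_4F_4$&$D_4F_4$&$D_4F_4,\ D_5F_5$&\\
$F_5E_4$&$F_5E_4$&&$F_2E_1,\ F_3E_2$\\
\bottomrule
\end{tabular}
\caption{The patches $\pM$ and $\pK$.}\label{patches}
\end{table}

\begin{lemma}\label{three}
The patches $\pW$ and $\pM$ are neutral for all pairs. The patch $\pK$ is neutral for the mixed pairs and turning for the straight pairs.
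\end{lemma}

\begin{proof}
By symmetry it suffices to consider horizontal pairs. For $\pW$ and $\pM$, the half-turn also reduces $35$ to $02$ and $23$ to $05$.

For $02$, patch $\pW$ replaces the paths $A_1A_0OA_2$ and $A_4A_5$ by $A_1A_2$ and $A_4OA_0A_5$. For $05$, it replaces $A_0OA_5A_4A_3$ by $A_0A_5A_4OA_3$. So no link of a mixed pair changes. For $03$ it creates the paths $A_4OA_1$, $A_3A_2$ and $A_5A_0$.

The Appendix lists all bichromatic paths of $\pM$ and $\pK$, and there are no cycles. The changed links, strung together by the connections, are as follows.
\[
\begin{array}{lll}
\pW&03&\ell_{-1}r_1;\quad\ell_0\ell_1\sim r_{-1}r_0\\[2pt]
\pM&03&\ell_{-3}r_3;\quad\ell_{-2}\ell_{-1}\sim r_{-3}r_0\sim\ell_2\ell_1\sim r_{-1}r_{-2}\sim\ell_0\ell_3\sim r_1r_2\\
&02&\ell_0\ell_2\sim r_0r_2\\
&05&\ell_{-3}\ell_3\sim r_1r_{-1}\sim\ell_1\ell_{-1}\sim r_{-3}r_3\\[2pt]
\pK&03&\ell_{-3}r_{-1}\sim\ell_1\ell_0\sim r_{-2}r_{-3}\sim\ell_{-1}\ell_2\sim r_0r_1\sim\ell_3\ell_{-2};\quad r_2r_3\\
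&02&\ell_{-4}\ell_2\sim r_0r_{-2}\sim\ell_0\ell_{-2}\sim r_{-4}r_2\\
&23&\ell_0\ell_2\sim r_0r_2\\
&05&\ell_{-3}\ell_{-1}\sim r_{-3}\ell_1\sim r_{-1}r_1\\
&35&\text{none.}
\end{array}
\]
Each line has the asserted form.
\end{proof}

By $(*)$, a single copy of $\pK$ makes the standard colouring of $T_s$ perfect. Two suitably placed neutral patches spoil exactly one pair.

\begin{lemma}\label{spoil}
For every pair $P$ there is a recolouring $\mathsf R_P$ of a bounded region which closes a non-hamiltonian cycle in the colours of $P$, and which for every other pair consists of neutral changes on disjoint stretches as in $(*)$.
\end{lemma}

\begin{proof}
By the action of $\Gamma$ we may assume that $P$ is $03$ or $05$. We use a patch and a translate of it, whose ports we mark with a prime. In both cases the translate is so far to the right that, for a non-horizontal pair, the two copies have disjoint ranges. So only horizontal pairs need attention.

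For $P=03$, take $\pW$ and its translate by $(21,-1)$. No link of a mixed pair changes. The links $r_{-1}r_0$ and $\ell'_{-1}\ell'_0$ close a cycle within the rows $-1$ and $0$ and the two hexagons.

For $P=05$, take $\pM$ and its translate by $(21,5)$. This translation exchanges $02$ with $35$, and $05$ with $23$. The ranges are therefore
\[
\begin{array}{l|ccccc}
&03&02&35&23&05\\\hline
\text{left copy}&[-3,3]&[0,2]&[-3,-1]&[-4,2]&[-3,3]\\
\text{right copy}&[2,8]&[2,4]&[5,7]&[2,8]&[1,7]
\end{array}
\]
For each of the first four pairs, the stretch affected by the left copy ends before the stretch affected by the right copy begins. (For $03$ the former ends at $r_2,r_3$, and the latter begins at $\ell'_2,\ell'_3$.) For $05$, the right copy has the link $r'_1r'_7$. So $\ell_{-3}\ell_3\sim r'_1r'_7$ joins the two free ports of the combined range $[-3,7]$. The remaining links in this range close up into at least one further cycle.
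\end{proof}

\subsection{Adding handles}

Van Cleemput and Zamfirescu glue two quintic graphs along deleted triangles in \cite[Proposition~1]{VZ}. We use the same idea, with a gluing that respects the embeddings.

Let $\Delta$ be the triangle $OA_0A_1$. Number the edges leaving it as $f_i$, $i\in\Z_{12}$, counterclockwise and starting with $f_0=A_1B_0$. Their standard colours are
\[
0,4,5,3,\ 2,3,4,5,\ 1,5,3,4.
\]
Take a second copy $T'$ of $T_s$, with corresponding triangle $\Delta'$ and edges $f'_i$. Colour it perfectly by one copy of $\pK$ which meets no strand through $\Delta'$. To \emph{attach a handle} at $\Delta$, delete the vertices of $\Delta$ and $\Delta'$, apply the permutation $(1\,2)(3\,5)$ to the colours of $T'$, and join $f_i$ to $f'_{-i}$ for all $i$. The colours agree. We call these twelve edges a \emph{neck}.

\begin{lemma}\label{handle}
Attaching a handle is neutral for all pairs.
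\end{lemma}

\begin{proof}
We identify $f_i$ and $f'_i$ with $i$. In $T'-\Delta'$, the edges of each pair form paths covering all vertices. These paths match up the edges $f'_i$ of the two colours. Before the colours are permuted, this \emph{outer matching} follows from the order in which the standard strands pass the triangle, given in the second column below. For $03$ we also use that $\pK$ is turning.
\[
\begin{array}{c|l|l|l}
\text{pair}&\text{passages, in order}&\text{outer matching}&\text{matching by the handle}\\\hline
02&4\to0&(0,4)&(0,4)\\
23&5\to4,\ 3\to10&(4,3)(10,5)&(4,5)(3,10)\\
05&7\to9,\ 2\to0&(9,2)(0,7)&(7,9)(0,2)\\
35&5\to7,\ 9\to10,\ 3\to2&(7,9)(10,3)(2,5)&(3,5)(2,9)(7,10)\\
03&5\to10;\ 3\to0&(3,5)(0,10)&(3,10)(0,5)
\end{array}
\]
The rotation through $120^\circ$ about the centre of $\Delta$ maps $i$ to $i+4$ and permutes the colours by $(0\,2\,1)(3\,5\,4)$. It gives the outer matchings of the other ten pairs; for example, that of $15$ is $(7,8)(9,2)$. The last column arises by negating the outer matchings of $01$, $15$, $03$, $35$ and $05$, respectively.

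For each mixed pair in the table, the last two columns together form a single cycle. This means that the handle is neutral. For $03$ the handle links $\ell_1$ to $r_0$ and $\ell_0$ to $r_1$, which is also neutral. The gluing is preserved when the two tori are rotated in opposite senses, and this settles the non-horizontal pairs.
\end{proof}

The next theorem completes the proof of Theorem~\ref{main}.

\begin{theorem}\label{sextic}
For every $g\ge1$ and every sufficiently large $s$ there is a universal, $6$-connected, $12$-robust, $6$-regular graph of genus $g$ and order $4g(s^2-s+1)-6(g-1)$. For $g=1$, the graph $T_s$ has these properties.
\end{theorem}

\begin{proof}
Put $\beta=30+12g$ and $L=\beta^2+4$. Take $\pK$, the fifteen recolourings $\mathsf R_P$, and $g-1$ copies of $\Delta$. Translate them by distinct multiples of $(2p,2p)$, with $p$ large. Then their mutual distances exceed $2L+2$, and for every pair they meet disjoint intervals of strands. Let $s$ be large, and let $G$ arise from $T_s$ by attaching handles at the $g-1$ triangles. We call the $g$ tori, with their triangles deleted, the \emph{pieces} of $G$.

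\smallskip
\emph{Colourings.} Given a set $\mathcal S$ of pairs, apply $\pK$ and those $\mathsf R_P$ with $P\notin\mathcal S$. By Lemmas~\ref{three}--\ref{handle} and $(*)$, the perfect pairs are exactly those in $\mathcal S$. So $G$ is universal. Since it has a perfect colouring, it has no parallel edges.

\smallskip
\emph{Genus.} The construction embeds $G$ in the connected sum of $g$ tori, and all faces have length 3 or 4. Every triangle of $G$ bounds a face. This is clear within a piece, and any other triangle uses two consecutive edges of a neck. Suppose $G$ has $t$ triangles and $m$ edges. Then no embedding has more than $t+(2m-3t)/4$ faces, and ours attains this number. So $G$ has genus $g$.

\smallskip
\emph{Small cuts.} Let $|\partial X|\le30$. The part of $X$ in one piece, viewed in $T_s$, is left by at most $\beta$ edges. The vertices $(a,b)$ with $0\le a<2s$ and $0\le b<2s-2$ form a grid containing all but four vertices of $T_s$. At most $\beta$ of its rows and $\beta$ of its columns are split, and all the others lie on the same side of the cut. Hence, in each piece, either $X$ or its complement has at most $L$ vertices. We call that side \emph{small} in the piece.

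A \emph{ray} from a vertex $y$ of a piece is one of the six straight paths of $T_s$ with $L+1$ vertices starting at $y$. It is \emph{blocked} if it meets a deleted triangle. An unblocked ray is not contained in the small side. The lines meeting $\Delta$ are those on which $a$, $b$ or $a+b$ is constantly 0 or 1. Outside $\Delta$ they cross only at $(1,1)$, $(-1,1)$ and $(1,-1)$. So at most two rays from $y$ are blocked, and if two are, they both start with neck edges.

Extend each edge of a neck in both pieces by the ray pointing away from the deleted triangle. We obtain twelve edge-disjoint paths, and each vertex lies on at most two of them. Suppose that $|\partial X|\le11$, or that $X$ is a component of $G-S$ with $|S|\le5$. Then one of the twelve paths contains no edge of $\partial X$. So the same side is small in the two pieces, and hence in all pieces.

\smallskip
\emph{Edge-cuts.} Let $|\partial X|\le11$, with $X$ small in all pieces, and suppose that $|X|\ge3$. Let $Y\neq\emptyset$ be the part of $X$ in one piece, and choose $\min(|Y|,3)$ of its vertices. Each lies on three maximal straight segments in $Y$, and two vertices share at most one segment. So one, two or three chosen vertices give at least 3, 5 or 6 segments, each prolonged by two edges leaving $Y$. Thus $|\partial Y|\ge6$, $10$ or $12$, respectively. At most two of these edges per chosen vertex are neck edges. Hence the piece contains at least four edges of $\partial X$, and at least six if $|Y|\ge2$.

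This gives $|\partial X|\ge12$ unless $X=Y\cup\{z\}$, where $|Y|\ge2$ and $z$ lies in another piece. In that case at most two edges join $z$ to $Y$, and $|\partial X|\ge10+6-4=12$. So $G$ is 12-robust.

\smallskip
\emph{Vertex-cuts.} Suppose that $G-S$ is disconnected, with $|S|\le5$. Then some component $X$ is small in all pieces. Every unblocked ray from a vertex $y\in X$ meets $S$, so each piece meeting $X$ contains at least four vertices of $S$. Hence $X$ lies in one piece. A blocked ray from $y$, followed up to the far end of its neck edge, then also meets $S$. These six paths have only $y$ in common, so $|S|\ge6$, a contradiction.
\end{proof}

For $d=6$ we have obtained neither all large even orders nor prescribed values of $\kappa_{ij}$, both of which Theorem~\ref{quintic} provides for $d=5$. We leave these questions open, together with the analogue of Theorem~\ref{sextic} for the Klein bottle.

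\section*{Appendix}

\noindent\textbf{The graph $H$.} The graph and the colourings $c_1,c_3$ are taken from the figures accompanying \cite[Lemma~1]{VZ}. The neighbours of each vertex, in cyclic order, are:
{\small
\[
\begin{array}{rl@{\quad}rl@{\quad}rl@{\quad}rl}
0:&1,5,4,3,2&5:&1,6,13,4,0&10:&3,11,17,9,2&15:&14,7,16,18,19\\
1:&8,7,6,5,0&6:&5,1,7,14,13&11:&4,12,17,10,3&16:&18,15,8,9,17\\
2:&0,3,10,9,8&7:&6,1,8,15,14&12:&4,13,19,18,11&17:&11,18,16,9,10\\
3:&0,4,11,10,2&8:&2,9,16,7,1&13:&5,6,14,19,12&18:&12,19,15,16,17\\
4:&0,5,12,11,3&9:&10,17,16,8,2&14:&6,7,15,19,13&19:&13,14,15,18,12
\end{array}
\]}
The colour classes are:
\begin{center}\small
\begin{tabular}{lll}
$c_1$&a&0-1, 2-3, 4-11, 5-13, 6-7, 8-9, 10-17, 12-18, 14-19, 15-16\\
&b&0-2, 1-5, 3-4, 6-14, 7-8, 9-17, 10-11, 12-13, 15-19, 16-18\\
&c&0-3, 1-8, 2-10, 4-5, 6-13, 7-14, 9-16, 11-17, 12-19, 15-18\\
&d&0-4, 1-7, 2-9, 3-10, 5-6, 8-16, 11-12, 13-19, 14-15, 17-18\\
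&e&0-5, 1-6, 2-8, 3-11, 4-12, 7-15, 9-10, 13-14, 16-17, 18-19\\[4pt]
$c_3$&a&0-1, 2-8, 3-10, 4-11, 5-13, 6-14, 7-15, 9-17, 12-19, 16-18\\
&b&0-2, 1-5, 3-4, 6-13, 7-8, 9-16, 10-17, 11-12, 14-19, 15-18\\
&c&0-3, 1-6, 2-9, 4-5, 7-14, 8-16, 10-11, 12-13, 15-19, 17-18\\
&d&0-4, 1-7, 2-10, 3-11, 5-6, 8-9, 12-18, 13-19, 14-15, 16-17\\
&e&0-5, 1-8, 2-3, 4-12, 6-7, 9-10, 11-17, 13-14, 15-16, 18-19
\end{tabular}
\end{center}
The non-perfect pair of $c_3$ is ac. It forms the 6-cycle $(2,8,16,18,17,9)$ and a 14-cycle.

\bigskip
\noindent\textbf{The paths in $\pM$ and $\pK$.} For $03$, the ports are the ends of the rows of the hexagon. For the mixed pairs, the ports $\ell_b,r_b$ are:
\[
\begin{array}{c|cccc}
b&2&0&-2&-4\\\hline
02&F_2,F_1&E_2,D_0&E_3,E_5&F_4,F_5\\
23&D_2,E_0&F_3,F_0&D_3,D_5&D_4,E_4
\end{array}
\quad
\begin{array}{c|cccc}
b&3&1&-1&-3\\\hline
05&E_1,D_1&D_2,D_0&F_3,F_0&E_3,D_5\\
35&F_2,F_1&E_2,E_0&D_3,E_5&F_4,F_5
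\end{array}
\]
Below, the changed links appear in the same order as in the proof of Lemma~\ref{three}, and the unchanged links follow in brackets. Dots denote a three-edge detour outside the hexagon. Each entry uses all 30 edges of its two colours in the hexagon, so there are no cycles.
{\small\raggedright
\begin{description}
\item[$\pM$, 03:] $F_4D_4C_4B_4A_4OA_1B_1C_1D_1F_1$; $E_3B_3D_3$; $F_5E_4C_5A_5A_0B_5C_0F_0$; $D_2E_2$; $E_5D_5$; $F_3C_3B_2A_3A_2C_2E_1F_2$; $D_0B_0E_0$.
\item[$\pM$, 02:] $E_2B_2C_3D_3B_3A_3A_2B_1A_1C_1D_1E_1C_2F_2$; $D_0F_0C_0B_0E_0F_1$; [$E_3C_4B_4C_5A_5A_4OA_0B_5D_5E_5$; $F_4D_4\cdots E_4F_5$].
\item[$\pM$, 05:] $E_3F_4D_4E_4F_5C_5A_5B_4C_4A_4OA_3A_2A_1B_1C_2E_1$; $D_0C_0F_0$; $D_2B_2C_3B_3D_3F_3$; $D_5E_5B_5A_0B_0E_0C_1D_1$.
\item[$\pK$, 03:] $F_4D_4E_4B_4A_5C_5B_5E_5$; $E_2F_3$; $D_5F_5$; $D_3C_3B_2C_2D_2$; $F_0C_0A_0B_0D_0$; $F_2E_1D_1B_1A_1OA_2A_3A_4B_3C_4E_3$; $E_0C_1F_1$.
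\item[$\pK$, 02:] $F_4D_4\cdots E_4B_4C_4B_3A_3A_4OA_2B_2C_2F_2$; $D_0F_0C_0B_5E_5$; $E_2C_3D_3E_3$; $F_5D_5C_5A_5A_0B_0E_0C_1A_1B_1E_1D_1F_1$.
\item[$\pK$, 23:] $F_3E_2C_3B_2A_2A_3B_3A_4OA_1C_1F_1D_1B_1E_1F_2C_2D_2$; $F_0D_0B_0E_0$; [$D_3E_3C_4B_4A_5A_0C_0B_5C_5D_5$; $D_4E_4$].
\item[$\pK$, 05:] $E_3F_4D_4C_4B_3D_3C_3F_3$; $D_5F_5E_4B_4C_5A_5A_4A_3OA_2C_2B_2D_2$; $F_0C_0E_5B_5A_0B_0A_1B_1C_1E_0D_0$; [$E_1D_1$].
\item[$\pK$, 35:] [$F_2E_1\cdots D_1B_1C_1F_1$; $E_2F_3C_3B_2D_2C_2A_2A_3OA_1B_0D_0E_0$; $D_3B_3A_4A_5B_4C_5B_5A_0C_0E_5$; $F_4E_3C_4D_4E_4F_5$].
\end{description}}

\end{document}
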